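\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bb}{\bar b}
\newcommand{\step}[1]{\medskip\noindent{\bf step #1}}

\title[Melting for the 2d radial Stefan problem]{A short proof of the melting rates for the 2d radial Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the disappearance of an ice disc $\{r\le\lambda(t)\}$ in the planar one-phase Stefan problem. We give a short, self-contained proof of the theorem of Had\v zi\'c and Rapha\"el that the rates
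$$
\lambda(t)=\begin{cases}(T-t)^{\frac12}e^{-\frac{\sqrt2}{2}\sqrt{|\log(T-t)|}+O(1)},& k=0,\\[2pt]
(c+o(1))\,(T-t)^{\frac{k+1}2}|\log(T-t)|^{-\frac{k+1}{2k}},& k\ge1,\end{cases}
$$
occur on an open set of radial $H^2$ data for $k=0$ and on a Lipschitz manifold of codimension $k$ for $k\geq1$, with no concentration of the Dirichlet energy. The proof uses the Laguerre expansion of the free heat flow, one pair of explicit barriers, and Kato's inequality. It needs no perturbed eigenfunctions and no higher order energy estimate, and it constructs all the regimes at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

A disc of ice of radius $\lambda(t)$ is surrounded by water, which fills $\Omega(t)=\{x\in\RR^2:\ r=|x|>\lambda(t)\}$. If the temperature $u$ of the water is radial, the one-phase Stefan problem reads
\begin{equation}\label{stefan}
\left\{\begin{array}{l}
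u_t=\Delta u\quad\text{in }\Omega(t),\\
u(t,\lambda(t))=0,\qquad u_r(t,\lambda(t))=-\dot\lambda(t),\\
u(0,\cdot)=u_0,\qquad\lambda(0)=\lambda_0 .
\end{array}\right.
\end{equation}
No sign is imposed on $u$, and data which take negative values are called \emph{undercooled}. We always extend $u$ by zero to the ice. The solution \emph{melts} at time $T$ if $\lambda(t)\to0$ as $t\to T$.

\subsection{Cauchy theory}

Let $X$ be the Hilbert space of radial functions $v\in H^2(\{r>1\})$ with $v(1)=0$. We write the data as $u_0=v(\cdot/\lambda_0)$, so that the phase space is $X\times(0,\infty)$. Continuity of $u(t)$ in $H^2$ means continuity of $u(t,\lambda(t)\,\cdot)$ in $X$. The following standard facts are proved in Appendix \ref{app}.

\begin{proposition}[Local theory]\label{cauchy}
Each datum generates a unique maximal solution $(u,\lambda)\in C([0,T_{\max}),H^2)\times C^1([0,T_{\max}),(0,\infty))$. The flow is continuous and has an open domain. If $T_{\max}<\infty$, then $|\dot\lambda|+1/\lambda$ is unbounded. Moreover $\sup|u(t)|\le\sup|u_0|$, and
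\begin{equation}\label{dirichlet}
\frac12\frac d{dt}\int_{\Omega(t)}|\nabla u|^2=-\int_{\Omega(t)}|\Delta u|^2+\pi\lambda\dot\lambda^3 .
\end{equation}
\end{proposition}

\subsection{Previous results on melting}

The sequence of melting rates was discovered by Herrero and Vel\'azquez \cite{HV}, who combined matched asymptotics, a priori estimates and a topological argument; see \cite{AHV} for the corrected form of the first rate. Had\v zi\'c and Rapha\"el \cite{HR} then obtained the stability properties in Theorem \ref{main} below. They diagonalise the drift Laplacian outside a small disc, modulate along its eigenfunctions, and control the remainder by a weighted $H^2$ energy with boundary corrections. Their method was carried to three dimensions in \cite{Z}. The interior problem is studied in \cite{P}.

Two recent works treat general solutions with positive water temperature. Fioravanti, Ros-Oton and Torres-Latorre \cite{FRT} prove almost sharp extinction rates without symmetry. Kriventsov and Weiss \cite{KW} classify the radial singularities, also for two phases, by reducing the heat potential of the interface to an ordinary differential equation. In the plane they obtain the first rate with an error $o(\sqrt{|\log(T-t)|})$ in the exponent, in place of $O(1)$. Neither work covers the undercooled regimes.

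\subsection{Main result}

We give a new proof of the following theorem, which is \cite[Theorem 1.1]{HR}.

\begin{theorem}[Melting dynamics]\label{main}
Let $k\in\NN=\{0,1,\dots\}$ and $\varepsilon>0$. There is a nonempty set $\cM_k\subset\{v\in X:\|\nabla v\|_{L^2}<\varepsilon\}$ such that, for all $v\in\cM_k$ and $\lambda_0>0$, the solution of \eqref{stefan} with $u_0=v(\cdot/\lambda_0)$ melts at a finite time $T$, and the following holds as $t\to T$.

\noindent\underline{1. Stable regime}: $\cM_0$ is an open ball of $X$ whose centre is positive on $\{r>1\}$, and
\begin{equation}\label{rate0}
\lambda(t)=(T-t)^{\frac12}e^{-\frac{\sqrt2}{2}\sqrt{|\log(T-t)|}+O(1)}.
\end{equation}
\underline{2. Excited regimes}: for $k\ge1$, $\cM_k$ consists of undercooled data and is a Lipschitz graph over an open ball of a closed subspace of $X$ of codimension $k$. For some $c^*(u_0,\lambda_0)>0$,
\begin{equation}\label{ratek}
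\lambda(t)=(c^*+o(1))\frac{(T-t)^{\frac{k+1}2}}{|\log(T-t)|^{\frac{k+1}{2k}}}.
\end{equation}
\underline{3. Non concentration of energy}: for every $k$, there is $u^*\in H^1(\RR^2)$ such that
$$
\|\one_{\Omega(t)}\nabla u(t)-\nabla u^*\|_{L^2(\RR^2)}\to0 .
$$
\end{theorem}

\noindent{\it Comments on the result.}

\smallskip\noindent{\it 1. What is simplified}. The spectral analysis, the coercivity estimates and the $H^2$ energy method of \cite{HR} are all removed. In their place stands the barrier \eqref{barrier}. Beyond standard calculus, we use only classical properties of Laguerre polynomials, the weak maximum principle, and the fixed point theorems of Banach and Brouwer. No result of \cite{HR} is used.

\smallskip\noindent{\it 2. The Lipschitz property}. In the arXiv version of \cite{HR}, this part of the theorem is left to a remark which points to analogous arguments for other equations. We prove it in full in section \ref{slip}. The proof also shows that $T$ is a Lipschitz function on $\cM_k$.

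\smallskip\noindent{\it 3. Scope}. The paper \cite{HR} has a second theorem, on freezing in infinite time, which we do not consider.

\subsection*{Notations}
We fix $k\in\NN$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $k$ unless stated otherwise. A prime is a derivative in $\xi>0$, and $\log_+=\max(\log,0)$. We set
$$
\cH=L^2((0,\infty),e^{-\xi}d\xi),\qquad \cL f=(\xi f')'-\xi f',
$$
and write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $\cH$.

\subsection{Strategy of the proof}

We use the variables $\xi=r^2/4(T-t)$ and $s=\log(T/(T-t))$, in which the ice is an interval $\{\xi\le b(s)\}$. We expand the temperature $U$, and a potential $W$ built from it, on the Laguerre polynomials $L_j$.

\step1 Modes. The only essential bootstrap assumption is $|b_s/b+k|\le\frac14$. The interface then acts on each mode as a source of size $O(b)$. If the $k+1$ unstable modes of $W$ are $O(b)$, it follows that $U=(k+1)b|\log b|L_k+O(b)$.

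\step2 Barriers. This determines $U$ at a fixed point $\xi_0$. Two explicit barriers carry the information back to the interface, where the Stefan condition turns it into $|b_s/b+k|\le\frac15$. The bootstrap closes, and $a=-\la W,L_{k+1}\ra$ satisfies
$$
a_s=-ka-b+O(b^2),\qquad a=b\,(|\log b|+O(1)).
$$
This system gives both \eqref{rate0} and \eqref{ratek}.

\step3 The manifold. Brouwer's theorem selects $T$ and $k$ parameters in the data which control the unstable modes. For the difference of two potentials, the source term has the dissipative sign. Kato's inequality with a logarithmic weight then gains a factor $1/|\log b|$, and this gives the Lipschitz bound.

\medskip
Several of these ideas are borrowed. The general scheme of self-similar variables, eigenfunction expansion, inner comparison and topological selection is that of Herrero and Vel\'azquez \cite{HV}. The exit time argument is the usual one, as in \cite{HR}. The potential $W$ is the Baiocchi--Duvaut transform \cite{D}, which is applied to melting in \cite{AHV,FRT}. The interface is treated as a source in \cite{KW}, where a barrier vanishing on the true interface also gives a rough lower bound on its speed. Section \ref{slip} combines the Lyapunov--Perron method with Kato's inequality \cite{K}. Our contribution is the closed loop formed by steps 1 and 2, and the logarithmic gain in step 3.

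\subsection{Plan of the paper}
Section \ref{slin} collects the linear facts. Section \ref{smelt} contains the proof of Theorem \ref{main}.

\section{Linear facts in the weighted space}\label{slin}

\subsection{Laguerre polynomials}
The polynomials $L_j(\xi)=\sum_{i=0}^j\binom ji\frac{(-\xi)^i}{i!}$ form an orthonormal basis of $\cH$ and satisfy
\begin{equation}\label{lag}
\cL L_j=-jL_j,\qquad \xi L_j'=j(L_j-L_{j-1}),\qquad |L_j(\xi)|\le e^{\xi/2}.
\end{equation}
Moreover, as $j\to\infty$,
\begin{equation}\label{fejer}
L_j(\xi)=O(j^{-1/4})\quad\text{uniformly on compact subsets of }(0,\infty).
\end{equation}
See \cite[\S5.1, \S5.7, (7.21.3) and Theorem 8.22.1]{Sz}. If $f(b)=0$, two integrations by parts give
\begin{equation}\label{green}
\int_b^\infty(\cL f)L_je^{-\xi}d\xi=-j\int_b^\infty fL_je^{-\xi}d\xi-bf'(b)L_j(b)e^{-b}.
\end{equation}
We fix once and for all
$$
K=k+2,\qquad \xi_0=\frac1{20K^2}.
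$$
The explicit formula gives $|L_k(\xi)-1|\le e^{k\xi}-1$, and hence
\begin{equation}\label{near0}
|(k+1)L_k-(k+1)|\le\tfrac1{10}\quad\text{on }[0,\xi_0].
\end{equation}

\subsection{Inverting the Laplacian}
Let
$$
\cI f(\xi)=\int_0^\xi f(\eta)\log(\xi/\eta)\,d\eta,\qquad\text{so that}\quad(\xi(\cI f)')'=f .
$$
For $0<b<1$ we have the elementary relations
\begin{equation}\label{log}
\cI\one_{(0,b)}=b\log_+(\xi/b)+\min(\xi,b),\qquad \big|\log_+(\xi/b)-|\log b|\big|\le|\log\xi|.
\end{equation}

\begin{lemma}[The operator $\cI$]\label{lemI}
$\cI$ is bounded on $\cH$, and for $j\geq0$ and $0<b<1$,
\begin{equation}\label{IL}
\cI L_j=\frac{1-L_{j+1}}{j+1},\qquad \big\|\cI\one_{(0,b)}-b|\log b|\big\|\lesssim b .
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the square of the norm of $\cI$ is at most
$$
\iint_{0<\eta<\xi}\log^2(\xi/\eta)e^{\eta-\xi}d\eta\,d\xi=\int_0^1\frac{\log^2\theta}{(1-\theta)^2}d\theta<\infty .
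$$
By \eqref{lag}, $(\xi L_{j+1}')'=-(j+1)L_j$. The two sides of the identity in \eqref{IL} are therefore polynomials which vanish at $0$ and have the same image under $f\mapsto(\xi f')'$. So they are equal. The estimate follows from \eqref{log}.
\end{proof}

\section{Finite time melting regimes}\label{smelt}

The scaling $(u,\lambda)\mapsto(u(t/\mu^2,x/\mu),\mu\lambda(t/\mu^2))$ preserves \eqref{stefan} and the conclusions of Theorem \ref{main}. We may thus take $\lambda_0=1$ and $u_0=v$.

\subsection{Renormalised equations}

For now $T>0$ is a free parameter. For $t<\min(T,T_{\max})$ we set
$$
\xi=\frac{r^2}{4(T-t)},\qquad s=\log\frac T{T-t},\qquad b(s)=\frac{\lambda(t)^2}{4(T-t)},\qquad U(s,\xi)=u(t,r).
$$
Then $-\lambda\dot\lambda=2(b-b_s)$, and \eqref{stefan} becomes
\begin{equation}\label{eqU}
U_s=\cL U\ \text{ for }\xi>b,\qquad U(s,b)=0,\qquad bU'(s,b)=b-b_s .
\end{equation}
We define the potential and the modes by
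$$
W=\cI\big(U-\one_{(0,b)}\big),\qquad c_j=\la U,L_j\ra,\qquad d_j=\la W,L_j\ra .
$$
Since $\cI1=\xi$, we have
\begin{equation}\label{sign}
W+\xi=\cI\big((1+U)\one_{(b,\infty)}\big).
\end{equation}
The initial values are denoted by $U_0$, $W_0$ and $b_0=1/(4T)$.

\begin{lemma}[Modulation equations]\label{lemmod}
The function $W$ is $C^1$, $(\xi W')'$ is bounded, and
\begin{equation}\label{eqW}
W_s=\cL W+W+\one_{(0,b)} .
\end{equation}
For all $j\ge0$,
\begin{equation}\label{modes}
(c_j)_s=-jc_j-(b-b_s)L_j(b)e^{-b},\qquad (d_j)_s=(1-j)d_j+\int_0^bL_je^{-\xi}d\xi .
\end{equation}
If $b<1$, then also
\begin{equation}\label{constraint}
d_{j+1}=-\frac{c_j}{j+1}+O(b),\qquad d_0=\sum_{j\ge0}\frac{c_j}{j+1}-b|\log b|+O(b).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sign}, $w=(T-t)(W+\xi)$ vanishes in the ice, and in the water
$$
w(t,r)=\int_{\lambda(t)}^r(1+u(t,\rho))\log(r/\rho)\,\rho\,d\rho .
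$$
Hence $\Delta w=(1+u)\one_{\Omega(t)}$. Using $\rho u_t=(\rho u_\rho)_\rho$ and integrating by parts, we find for $r>\lambda$
$$
w_t=u-\lambda\big(\dot\lambda+u_r(t,\lambda)\big)\log(r/\lambda)=u .
$$
Thus $w$ is $C^1$ and $w_t-\Delta w=-\one_{\Omega(t)}$, which is \eqref{eqW}. The first equation of \eqref{modes} follows from \eqref{eqU} and \eqref{green}, and the second from \eqref{eqW}. Finally, \eqref{constraint} follows from Lemma \ref{lemI}.
\end{proof}

\subsection{The bootstrap}

We say that $(v,T)$ is \emph{$A$-prepared} if $\sup|v|<1$ and
\begin{gather}
|c_j(0)|\le Ab_0/j\quad\text{for all }j>k,\label{P1}\\
\big|U_0(\xi)-(k+1)b_0\log(\xi/b_0)\big|\le\tfrac18b_0\log(\xi/b_0)\quad\text{for }b_0\le\xi\le\xi_0 .\label{P2}
\end{gather}
The unstable modes and the leading mode are measured by
$$
D=\frac1b(d_0,\dots,d_k)\in\RR^{k+1},\qquad a=-d_{k+1}.
$$

\begin{proposition}[Bootstrap estimates]\label{boot}
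Let $(v,T)$ be $A$-prepared, with $b_0$ small enough depending on $k$ and $A$. Suppose that the solution exists and satisfies $|D|\le K$ on $[0,s_1]$. Then on this interval
\begin{gather}
\Big|\frac{b_s}b+k\Big|\le\frac15,\qquad b\le\frac32b_0,\label{strong}\\
a_s=-ka-b+O(b^2),\qquad a=b\,(|\log b|+O(1)),\label{reduced}
\end{gather}
with constants depending only on $k$ and $A$. Moreover $(|D|^2)_s>0$ whenever $|D|=K$.
\end{proposition}

\begin{proof}
Let $\nu=b_s/b$, which is continuous. Differentiating \eqref{P2} at $\xi=b_0$ and using \eqref{eqU}, we get $|\nu(0)+k|\le\frac18$. By continuity, it suffices to prove the claims on any interval $[0,s_2]\subset[0,s_1]$ on which
\begin{equation}\label{weak}
|\nu+k|\le\tfrac14,\qquad b\le2b_0 .
\end{equation}

\step1 The modes $j\ne k$. By \eqref{weak}, we have $|b-b_s|\le Kb$, and $b(\sigma)\le e^{(k+\frac14)(s-\sigma)}b(s)$ for $\sigma\le s$. For $j>k$ we integrate \eqref{modes}, using \eqref{lag} and \eqref{P1}:
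$$
|c_j(s)|\le e^{-js}\frac{Ab_0}j+K\int_0^se^{-j(s-\sigma)}b(\sigma)\,d\sigma\le\Big(\frac Aj+\frac K{j-k-\frac14}\Big)b(s).
$$
For $j<k$, \eqref{constraint} and $|D|\le K$ give $|c_j|\lesssim b$. Therefore
\begin{equation}\label{tail}
|c_j|\lesssim\frac b{j+1}\quad\text{for all }j\ne k .
\end{equation}

\step2 The mode $k$. We insert \eqref{tail} and $|d_0|\le Kb$ into \eqref{constraint}, and obtain
\begin{equation}\label{ck}
c_k=(k+1)b|\log b|+O(b),\qquad a=b|\log b|+O(b).
\end{equation}
Together with the equation for $d_{k+1}$ in \eqref{modes}, this proves \eqref{reduced}. In particular $a$ is positive and decreasing. So $b|\log b|\le\frac54b_0|\log b_0|$, and $b\le\frac32b_0$ since $b_0$ is small.

\step3 Barriers. Let $\Gamma=\log(\xi/b)$. By \eqref{tail} and \eqref{fejer}, the Laguerre series of the continuous function $U$ converges uniformly near $\xi_0$, and $U(s,\xi_0)=c_kL_k(\xi_0)+O(b)$. With \eqref{ck} this gives
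$$
\frac U{b\Gamma}=(k+1)L_k(\xi_0)+O\Big(\frac1{|\log b|}\Big)\quad\text{at }\xi=\xi_0 .
$$
By \eqref{near0} and \eqref{P2}, the inequality
\begin{equation}\label{bdry}
|U-(k+1)b\Gamma|\le\tfrac18b\Gamma
\end{equation}
therefore holds on the parabolic boundary of $\mathcal Q=\{0\le s\le s_2,\ b(s)\le\xi\le\xi_0\}$. Define
\begin{equation}\label{barrier}
B_\pm=b\,q_\pm\Gamma,\qquad q_\pm(\xi)=k+1\pm\big(\tfrac15-K^2\xi\big).
\end{equation}
On $\mathcal Q$ we have $\frac15-K^2\xi\ge\frac3{20}>\frac18$. So \eqref{bdry} gives $B_-\le U\le B_+$ on the parabolic boundary. A direct computation yields
$$
(\pa_s-\cL)B_\pm=b\Big[\pm K^2(\Gamma+2)+\nu q_\pm(\Gamma-1)+q_\pm\mp K^2\xi\Gamma\Big].
$$
Since $0<q_\pm<K$, $|\nu|\le k+\frac14$ and $K^2\xi\le\frac1{20}$, the last three terms in the bracket have total size at most $K^2(\Gamma+1)$. Hence $\pm(\pa_s-\cL)B_\pm\ge0$, and the maximum principle gives $B_-\le U\le B_+$ in $\mathcal Q$. These three functions vanish at $\xi=b$. Comparing their slopes there and using \eqref{eqU}, we get
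$$
q_-(b)\le U'(s,b)=1-\nu\le q_+(b).
$$
Thus $|\nu+k|\le\frac15$, and \eqref{strong} is proved.

\step4 Outgoing flux. For $j\le k$, \eqref{modes} and \eqref{lag} give $|(D_j)_s-(1-j-\nu)D_j|\le1$, where $1-j-\nu\ge\frac45$. Hence
$$
\tfrac12(|D|^2)_s\ge\tfrac45|D|^2-\sqrt{k+1}\,|D| .
$$
This is positive when $|D|=K$, because $K\ge2\sqrt{k+1}$.
\end{proof}

On bounded intervals of $s$, \eqref{strong} bounds $|\dot\lambda|+1/\lambda$. By Proposition \ref{cauchy}, the solution can therefore be continued as long as $|D|\le K$. A prepared pair $(v,T)$ with $b_0$ small thus falls into one of two cases.
\begin{itemize}
\item It is \emph{trapped}: the solution exists and satisfies $|D|\le K$ for all $s\ge0$. Then $\lambda^2=4(T-t)b\to0$, so the solution melts at time $T$.
\item It has a finite \emph{exit time} $s^*=\inf\{s\ge0:|D(s)|>K\}$, beyond which the solution still exists. By the outgoing property, $|D|<K$ on $[0,s^*)$.
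\end{itemize}

\subsection{Initial data and shooting}

Let $\ell$ be a large parameter and $\bb=e^{-\ell}$. We define elements of $X$ by
$$
\psi_j(r)=\bb\,\log(r^2)\,e^{-\bb r^2/\ell}L_j(\bb r^2),\qquad 0\le j\le k .
$$
The change of variable $x=\bb r^2$ shows that
\begin{equation}\label{small}
\sup|\psi_j|+\|\nabla\psi_j\|_{L^2}\lesssim e^{-\ell}\ell^{k+1}.
\end{equation}
Let $Y$ be the orthogonal complement of $\psi_0,\dots,\psi_{k-1}$ in $X$. It has codimension $k$, and $Y=X$ if $k=0$. To $p=(p_0,\dots,p_k)\in\RR^{k+1}$ and $g\in Y$ we associate the pair $(v,T)$ given by
\begin{equation}\label{data}
v=(k+1)\psi_k+\frac1\ell\sum_{j<k}p_j\psi_j+g,\qquad \frac1{4T}=b_0=\bb\,e^{p_k/\ell}.
\end{equation}
We also introduce the polynomials
$$
Q_j=\frac{1-L_{j+1}}{j+1}\quad(j<k),\qquad Q_k=kL_{k+1}-(k+1)L_k .
$$

\begin{lemma}[Preparation of the data]\label{lemdata}
There is $C_0=C_0(k)$ with the following property. For each $R>0$ there is $A$ such that, if $\ell$ is large enough and then $\delta$ is small enough, all pairs \eqref{data} with $|p|\le R$ and $\|g\|_X<\delta$ are $A$-prepared and satisfy
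\begin{gather}
\|U_0-(k+1)\bb\ell L_k\|\le A\bb,\qquad \|\pa_{p_j}W_0-\bb Q_j\|\le A\bb/\ell\quad(0\le j\le k),\label{deriv}\\
\|W_0+\bb\ell L_{k+1}\|\le C_0\bb\quad\text{if }p=0 .\label{centre}
\end{gather}
Moreover $W_0$ is Lipschitz in $g$ with values in $\cH$, with a constant $C_\ell$ independent of $p$.
\end{lemma}

\begin{proof}
Constants may depend on $R$, except when $p=0$. Errors $O(\cdot)$ are measured in $\cH$ unless stated otherwise.

\step1 Removing $g$. We have $U_0(\xi)=v(\sqrt{\xi/b_0})$. By the one dimensional Sobolev embedding, the contribution $G$ of $g$ to $U_0$ satisfies
$$
\|G\|+\|\xi G'\|+\|\one_{(b_0,\infty)}\cL G\|+\sup|G|+\sup_{[b_0,\xi_0]}|G'|\le C_\ell\|g\|_X .
$$
This proves the last claim. It also gives $|G|\le C_\ell\|g\|_X\log(\xi/b_0)$ on $[b_0,\xi_0]$. If $C_\ell\delta\le\bb/\ell$, then $G$ is absorbed by the error in each estimate below. So we may assume $g=0$.

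\step2 Size of the data. Now $U_0=\bb\,\Gamma_0\Pi$, where $\Gamma_0=\log_+(\xi/b_0)$ and
$$
\Pi(\xi)=e^{-x/\ell}\Big((k+1)L_k(x)+\frac1\ell\sum_{j<k}p_jL_j(x)\Big),\qquad x=e^{-p_k/\ell}\xi .
$$
By \eqref{log} and this formula, we have the pointwise bounds
\begin{equation}\label{pointwise}
|\Gamma_0-\ell|\lesssim1+|\log\xi|,\qquad \big|\pa_\xi^i\big(\Pi-(k+1)L_k\big)\big|\lesssim\frac{(1+\xi)^{k+1}}\ell\quad(i=0,1,2).
\end{equation}
They give the first bound in \eqref{deriv}, and then \eqref{centre} follows from \eqref{IL}. They also give \eqref{P2}, in view of \eqref{near0}. The bound $\sup|v|<1$ follows from \eqref{small}. Next, $\cL U_0=\bb(\Gamma_0\cL\Pi+2\Pi'-\Pi)$ for $\xi>b_0$, so that
$$
\one_{(b_0,\infty)}\cL U_0=-k(k+1)\bb\ell L_k+O(\bb).
$$
Since $|b_0U_0'(b_0)|\lesssim\bb$, formula \eqref{green} yields $j|c_j(0)|\lesssim\bb$ for $j\neq k$. This proves \eqref{P1}.

\step3 Derivatives in $p$. For $j<k$, $\pa_{p_j}U_0=\bb\ell^{-1}\Gamma_0e^{-x/\ell}L_j(x)=\bb L_j+O(\bb/\ell)$, and we apply $\cI$. For $j=k$, \eqref{pointwise} gives
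$$
\pa_{p_k}U_0=-\frac{\xi U_0'}\ell=-(k+1)\bb\,\xi L_k'+O(\bb/\ell),\qquad \pa_{p_k}\cI\one_{(0,b_0)}=\frac{b_0\Gamma_0}\ell=\bb+O(\bb/\ell).
$$
By \eqref{lag} and \eqref{IL}, $(k+1)\cI(\xi L_k')+1=-Q_k$. This completes the proof of \eqref{deriv}.
\end{proof}

The matrix $M=(\la Q_j,L_i\ra)_{0\le i,j\le k}$ is invertible. Indeed, $Q_0,\dots,Q_{k-1}$ have degrees $1,\dots,k$ and vanish at $0$, whereas the projection $-(k+1)L_k$ of $Q_k$ on $L_0,\dots,L_k$ does not vanish at $0$. We set
$$
\rho=K+C_0+2,\qquad \cB=\{p\in\RR^{k+1}:|Mp|\le\rho\},
$$
and apply Lemma \ref{lemdata} with $R=\max_{\cB}|p|$. Now $A$ depends only on $k$, so Proposition \ref{boot} applies for large $\ell$. By \eqref{deriv} and \eqref{centre}, for large $\ell$,
\begin{equation}\label{D0}
|D(0)-Mp|\le C_0+1\quad\text{for all }p\in\cB .
\end{equation}

\begin{proposition}[Existence of trapped solutions]\label{shoot}
For each $g\in Y$ with $\|g\|_X<\delta$, there is $p\in\cB$ such that the pair \eqref{data} is trapped.
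\end{proposition}

\begin{proof}
Otherwise $s^*(p)$ is finite on $\cB$. We have $|D|<K$ before $s^*$, and $|D|>K$ at times arbitrarily close to $s^*$. As the flow is continuous, so is $s^*$. Hence
$$
p\mapsto-\rho M^{-1}\frac{D(s^*(p))}{|D(s^*(p))|}
$$
maps $\cB$ continuously into $\pa\cB$. By Brouwer's theorem it has a fixed point $p\in\pa\cB$. There \eqref{D0} gives $|D(0)|>K$, so $s^*(p)=0$. Then $D(0)$ is a negative multiple of $Mp$, and $|D(0)-Mp|\ge\rho$. This contradicts \eqref{D0}.
\end{proof}

\subsection{The Lipschitz estimate}\label{slip}

\begin{proposition}[Difference of trapped solutions]\label{lip}
Let $\ell$ be large enough. If $(p,g)$ and $(\tilde p,\tilde g)$ in $\cB\times\{\|g\|_X<\delta\}$ both give trapped pairs, then
$$
|p-\tilde p|\le C_\ell\|g-\tilde g\|_X .
$$
\end{proposition}

\begin{proof}
We compare the two solutions in their own renormalised variables. Let $z=W-\tilde W$ and $z_j=\la z,L_j\ra$. By \eqref{eqW},
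$$
z_s=\cL z+z+\mu,\qquad \mu=\one_{(0,b)}-\one_{(0,\tilde b)} .
$$
Set
$$
m=|b-\tilde b|,\qquad\gamma=k-\tfrac12,\qquad J=\int_0^\infty e^{\gamma s}m(s)\,ds .
$$
By \eqref{strong}, $b$ and $\tilde b$ are at most $2\bb$ and are $O(e^{-(k-\frac15)s})$. In particular $J<\infty$.

\step1 Control of $z$ by $J$. From \eqref{modes} and \eqref{lag}, $|(z_j)_s+(j-1)z_j|\le m$ for all $j$. If $j\le k$, then $|z_j|\le K(b+\tilde b)$, so $e^{(j-1)s}z_j\to0$. Integrating from infinity,
\begin{equation}\label{low}
|z_j(s)|\le\int_s^\infty e^{(k-1)(\sigma-s)}m(\sigma)\,d\sigma,\qquad\text{and in particular}\quad|z_j(0)|\le J .
\end{equation}
If $j>k$, we integrate from $0$ and use Minkowski's inequality:
$$
\Big(\sum_{j>k}z_j(s)^2\Big)^{\frac12}\le e^{-ks}\|z(0)\|+\int_0^s\frac{e^{-k(s-\sigma)}}{\sqrt{1-e^{-2(s-\sigma)}}}\,m(\sigma)\,d\sigma .
$$
Since $k-1<\gamma<k$, Fubini's theorem gives
\begin{equation}\label{zJ}
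\int_0^\infty e^{\gamma s}\|z(s)\|\,ds\lesssim\|z(0)\|+J .
\end{equation}

\step2 Control of $J$ by $z$. Since $\sup|U|<1$, \eqref{sign} shows that $W+\xi$ vanishes on $(0,b]$ and is positive on $(b,\infty)$. The same holds for $\tilde W$ and $\tilde b$. So $z$ vanishes near $\xi=0$, and it has the sign opposite to that of $\mu$ between $b$ and $\tilde b$. We apply $\pa_s-\cL$ to $\sqrt{z^2+\epsilon^2}-\epsilon$, use convexity, and let $\epsilon\to0$. This gives Kato's inequality, in the sense of distributions:
$$
|z|_s\le\cL|z|+|z|-|\mu| .
$$
We integrate it against $E(\xi)\,d\xi$, where $E(\xi)=\int_\xi^\infty e^{-\eta}\,d\eta/\eta$. This weight satisfies
$$
(\xi E')'+(\xi E)'=E,\qquad e^\xi E\in\cH,\qquad E\ge\ell/2\ \text{ on }(0,2\bb] .
$$
There are no boundary terms, because $z$ vanishes near $0$, $z'$ is bounded, and $E$ decays exponentially. Hence $N(s)=\int_0^\infty|z|E\,d\xi$ satisfies
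$$
N_s+\frac\ell2\,m\le2N,\qquad 0\le N\lesssim\|z\| .
$$
We multiply by $e^{\gamma s}$, integrate, and use \eqref{zJ}:
$$
\frac\ell2J\le N(0)+(2+\gamma)\int_0^\infty e^{\gamma s}N\,ds\lesssim\|z(0)\|+J .
$$
For large $\ell$ this gives $J\lesssim\|z(0)\|/\ell$. By \eqref{low},
\begin{equation}\label{cone}
|z_j(0)|\lesssim\|z(0)\|/\ell\quad\text{for }0\le j\le k .
\end{equation}

\step3 Conclusion. As $\cB$ is convex, Lemma \ref{lemdata} gives
$$
\Big\|z(0)-\bb\sum_{j=0}^k(p_j-\tilde p_j)Q_j\Big\|\lesssim\frac\bb\ell|p-\tilde p|+C_\ell\|g-\tilde g\|_X .
$$
Projecting on $L_0,\dots,L_k$ and using \eqref{cone}, we obtain
$$
\bb\,|M(p-\tilde p)|\lesssim\frac\bb\ell|p-\tilde p|+C_\ell\|g-\tilde g\|_X .
$$
Since $M$ is invertible, the first term on the right is absorbed for large $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

From now on constants may depend on the solution.

\step1 The set $\cM_k$. By Propositions \ref{shoot} and \ref{lip}, each $g\in Y$ with $\|g\|_X<\delta$ determines exactly one $p(g)\in\cB$ for which \eqref{data} is trapped, and $p(\cdot)$ is Lipschitz. Let
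$$
\cM_k=\Big\{(k+1)\psi_k+\frac1\ell\sum_{j<k}p_j(g)\psi_j+g:\ g\in Y,\ \|g\|_X<\delta\Big\}.
$$
This is a Lipschitz graph of codimension $k$. For $k=0$ it is the ball of radius $\delta$ centred at $\psi_0>0$. For $k\ge1$ its elements change sign, by the first bound in \eqref{deriv}, since $L_k$ does. By \eqref{small}, $\|\nabla v\|_{L^2}<\varepsilon$ on $\cM_k$ if $\ell$ is large and $\delta$ is small. Each of these solutions melts at time $T$ and satisfies \eqref{strong} and \eqref{reduced} for all $s\ge0$.

\step2 The rates. Let $y=-\log a$, which is large. By \eqref{reduced},
\begin{equation}\label{ode}
|\log b|=y+\log y+O(1),\qquad y_s=k+\frac1{y+\log y+O(1)} .
\end{equation}
\noindent\underline{case $k=0$}: Since $y_s>0$, integration gives $\frac12y^2+y\log y+O(y)=s$. Hence $|\log b|^2=2s+O(|\log b|)$, that is,
$$
|\log b|=\sqrt{2s}+O(1).
$$
\noindent\underline{case $k\ge1$}: From $y\ge ks$ we get $y_s=k+O(1/s)$, so $y=ks+O(\log s)$. Inserting this into \eqref{ode} gives $y_s=k+\frac1{ks}+O(s^{-2}\log s)$. Thus $y-ks-\frac1k\log s$ has a finite limit, and for some $c>0$,
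$$
b=(1+o(1))\frac a{ks}=(c+o(1))\,e^{-ks}s^{-\frac{k+1}k}.
$$
As $\lambda^2=4(T-t)b$ and $s=\log T-\log(T-t)$, these two formulas are \eqref{rate0} and \eqref{ratek}. In both cases $b\to0$.

\step3 Non concentration of energy. By \eqref{strong}, $0<b-b_s\le Kb$, so $\dot\lambda<0$. By \eqref{dirichlet}, $\|\nabla u(t)\|_{L^2}$ is nonincreasing, and $u_t=\one_{\Omega(t)}\Delta u$ belongs to $L^2((0,T)\times\RR^2)$. Hence there is a radial $u^*\in H^1(\RR^2)$ with $|u^*|\le1$ such that
$$
\|u(t)-u^*\|_{L^2}\lesssim\sqrt{T-t},\qquad\nabla u(t)\rightharpoonup\nabla u^*\ \text{ in }L^2 .
$$
Since $\lambda u_r(t,\lambda)=2(b-b_s)$, an integration by parts gives
$$
\int\nabla u\cdot\nabla(u-u^*)=-\int_{\Omega(t)}(u-u^*)u_t+4\pi(b-b_s)u^*(\lambda)=O\big(\sqrt{T-t}\,\|u_t\|_{L^2}+b\big).
$$
The function $\|u_t\|_{L^2}^2$ is integrable on $(0,T)$ and $(T-t)^{-1}$ is not. So the right-hand side tends to $0$ along a sequence $t_n\to T$, and $\|\nabla u(t_n)\|_{L^2}\to\|\nabla u^*\|_{L^2}$. By monotonicity, the norms converge as $t\to T$. The weak convergence is therefore strong, and Theorem \ref{main} is proved.\qed

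\appendix

\section{Cauchy theory in $H^2$}\label{app}

We prove Proposition \ref{cauchy} by the usual semigroup method \cite{He}.

\step1 Reduction to the half-line. Let $F(t,x)=\sqrt r\,u(t,r)$ with $r=\lambda(t)+x$. This identifies the phase space with $\mathcal D\times(0,\infty)$, where $\mathcal D=H^2\cap H^1_0(0,\infty)$. Problem \eqref{stefan} becomes
$$
F_t=F_{xx}+\mathcal N,\qquad\mathcal N=\frac F{4(\lambda+x)^2}+\dot\lambda F_x,\qquad\dot\lambda=-\frac{F_x(t,0)}{\sqrt\lambda}.
$$
The map $(F,\lambda)\mapsto(\mathcal N,\dot\lambda)\in H^1\times\RR$ is Lipschitz on sets where $\|F\|_{H^2}$ and $1/\lambda$ are bounded. For $f\in H^1(0,\infty)$, one integration by parts shows that the sine transform satisfies $\int(1+\zeta^2)^{1/4}|\hat f|^2d\zeta\lesssim\|f\|_{H^1}^2$. The Dirichlet heat semigroup $S(t)$ therefore obeys
$$
\|S(t)f\|_{\mathcal D}\lesssim t^{-7/8}\|f\|_{H^1},\qquad 0<t\le1 .
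$$

\step2 Existence and continuation. This singularity is integrable, so Duhamel's formula is a contraction in $C([0,t_0],\mathcal D\times(0,\infty))$. The time $t_0$ depends only on bounds for $\|F(0)\|_{H^2}$ and $1/\lambda_0$. This gives existence, uniqueness and continuous dependence, with $F\in C(\mathcal D)\cap C^1(L^2)$ and $\lambda\in C^1$. If $|\dot\lambda|+1/\lambda$ stays bounded, then $\|\mathcal N\|_{H^1}\le C\|F\|_{H^2}$. By Duhamel's formula, $\|F\|_{H^2}$ then grows by at most a fixed factor on time intervals of a fixed small length. So it stays bounded in finite time, and the solution extends.

\step3 A priori bounds. The function $u$ is caloric in the water, hence smooth there. It is continuous up to the interface and tends to $0$ at infinity, locally uniformly in time. The maximum principle gives $\sup|u(t)|\le\sup|u_0|$. Finally, $f(t,x)=u(t,\lambda+x)$ vanishes at $x=0$ and satisfies $f_t=\Delta u+\dot\lambda f_x$. The regularity of $F$ justifies the computation
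$$
\frac12\frac d{dt}\int_0^\infty f_x^2\,r\,dx=\frac{\dot\lambda}2\int_0^\infty f_x^2\,dx-\int_0^\infty f_t\,(rf_x)_x\,dx=-\int_0^\infty|\Delta u|^2r\,dx+\frac{\lambda\dot\lambda^3}2 ,
$$
which is \eqref{dirichlet}.\qed

\end{document}
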